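\documentclass[twocolumn,amsmath,amssymb,a4paper,nofootinbib]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Factorially convergent calculation of anisotropic quantum
scattering in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scattering in two dimensions (2D) by anisotropic potentials
with inverse-power tails, including collisions of arbitrarily oriented
dipoles. For dipoles we prove that an angular grid or a partial-wave
basis of size $2M+1$ leaves a maximal error of at least order $1/M$ in
the amplitude, and at least order $M^{-3}$ after the usual Born closure.
We then complete the grid solution by a sum over the high partial waves
that is obtained in closed form to any Born order. With the same $2M+1$
radial equations the error becomes $\exp[-\frac23M\ln M+O(M)]$. This
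bound is uniform in both angles and holds at any dipole strength. We also
show that the expansion of the amplitude at its forward singularity
converges and contains only the first power of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Polar molecules held in pancake traps collide almost in a plane, through
a force that is both anisotropic and long ranged \cite{Baranov,Miranda}.
The amplitude of this collision is the two-body input for the theory of
planar dipolar gases. Its calculation is hindered by the $1/\rho^3$ tail,
which couples the partial waves and lets arbitrarily high angular momenta
contribute at every energy.

Polarized dipoles were treated in a partial-wave basis by Ticknor
\cite{Ticknor}. Koval, Koval and Melezhik \cite{KKM} replaced this basis
by an angular grid \cite{Melezhik} and extended the calculations to
unpolarized dipoles. The radial grid of their scheme was refined in
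\cite{KK}. The radial problem is now well developed. Series of Bessel
functions solve it for inverse-power potentials \cite{Cavagnero,Gao,Jie},
also in coupled channels with an angular cutoff \cite{Du}.
Compactification gives spectral convergence in numerical tests with smooth
incoming waves \cite{Zenginoglu}. For a plane wave, however, the amplitude
is singular in the forward direction \cite{Lohr}, and the angular cutoff
remains a source of slowly decreasing error (see \cite{BohnJin} for
dipoles in three dimensions). The standard remedy is to supply the missing
waves in the first Born approximation \cite{Closure,Whelan}, possibly in
unitarized form \cite{Seaton}.

In this work we show that these remedies converge only as powers of the
cutoff, and we construct a scheme that converges factorially. It keeps the
radial equations of \cite{KKM} and changes the way the amplitude is
assembled. The Bessel recurrence that we use underlies
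Refs.~\cite{Cavagnero,Gao,Jie,Du}. We add a bound on all Born orders that
is uniform in the complex angular momentum, the summation of these orders
over the angular momentum, and an error estimate for the grid itself. To
our knowledge, no error bound better than a power of the cutoff has been
given before for the full amplitude of an anisotropic inverse-power
potential.

Section II defines the scheme. Section III states the error bound and the
form of the forward singularity, and compares the scheme with earlier ones
for dipoles. Section IV concludes. The two theorems are proved in the
Appendices.

\section{2D scattering problem and completion of the angular grid}

Let $V=2\mu U/\hbar^2$, where $U$ is the interaction and $\mu$ is the
reduced mass. As in \cite{Ticknor,KKM}, we place a hard wall at
$\rho=a>0$ and solve
\begin{gather}
(-\Delta+V-q^2)\Psi=0,\qquad \Psi|_{\rho=a}=0,\\
\Psi\to e^{i\bm q\cdot\bm\rho}
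+f(\phi,\phi_q)\,e^{iq\rho}/\sqrt{-i\rho}.
\end{gather}
Here $\phi_q$ is the direction of $\bm q$, and we write
$\theta=\phi-\phi_q$. We use two conditions, with an integer $L\ge2$.

(A) $V$ is real and bounded, and for $\rho$ beyond some $R\ge a$ it equals
\begin{equation}
V_\infty=\sum_{s=3}^{L+2}\sum_{|k|\le L}v_{s,k}\,e^{ik\phi}\rho^{-s}.
\end{equation}

(B) At every $\rho>a$, $V$ is a trigonometric polynomial in $\phi$ of
degree at most $L$.

\noindent Dipoles of any orientation satisfy both with $L=2$. A larger $L$
admits van der Waals and Lennard-Jones terms. Condition (A) alone admits an
arbitrary bounded core, such as an elliptical barrier around the wall.

Let $\Psi_m$ be the solution with incident wave
$J_{|m|}(q\rho)e^{im\phi}$. We write its scattered part at infinity as
\begin{equation}\label{tdef}
\sum_{m'}i^{\,1+|m'|-|m|}\,t_{m'm}H^{(1)}_{|m'|}(q\rho)\,e^{im'\phi}.
\end{equation}
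The normalized amplitude is then
\begin{equation}\label{famp}
\mathcal F\equiv\sqrt{\frac{\pi q}{2}}\,f
=\sum_{m',m}t_{m'm}\,e^{im'\phi-im\phi_q}.
\end{equation}
It obeys the reciprocity relation
$\mathcal F(\phi,\phi_q)=\mathcal F(\phi_q+\pi,\phi+\pi)$.

The scheme of \cite{KKM} imposes the equation at the nodes
$\phi_j=2\pi j/(2M+1)$, with the angular derivative taken by Fourier
interpolation. After a discrete Fourier transform it consists of the
channels $|m|\le M$, coupled by
\begin{equation}\label{alias}
V^M_{m'm}(\rho)=\sum_{l}V_{m'-m+l(2M+1)}(\rho),
\end{equation}
where $V_k$ are the Fourier coefficients of $V$. The partial-wave method
keeps only $l=0$. We denote by $t^M_{m'm}$ the coefficients obtained from
the exact solution of either radial system.

The high partial waves will be supplied by an algebraic recursion. For a
parameter $\nu$, define two operations on analytic functions $F(z)$:
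\begin{align}
(XF)(z)&=\frac{F(z+1)+F(z-1)}{2(\nu+z)},\\
(Y_kF)(z)&=\frac{F(z)-e^{i\pi(z-k)/2}F(k)}{(z-k)(2\nu+z+k)}.
\end{align}
Starting from $c_k^{(0)}[F]=\delta_{k0}F(0)$, define the linear functionals
\begin{equation}\label{rec}
c_k^{(j)}[F]=\sum_{s,k'}q^{s-2}v_{s,k-k'}\,
c_{k'}^{(j-1)}[X^{s-2}Y_kF]
\end{equation}
and put
\begin{equation}\label{tau}
\tau_k^{(j)}(\nu)=\frac1{2i}\,c_k^{(j)}[e^{-i\pi z/2}],\qquad j\ge1.
\end{equation}
Appendix B shows that $\tau_k^{(j)}(m)$ plays the role of the $j$th Born
term of $t_{m+k,m}$ at large positive $m$. Negative $m$ follow by the
reflection $\phi\to-\phi$. We write $\tau^{(j,+)}=\tau^{(j)}$, and
$\tau^{(j,-)}$ for the same function with $v_{s,k}$ replaced by $v_{s,-k}$.

Fix an order $n\ge2$ and set $N=L(n+1)$. The completed amplitude is
\begin{multline}\label{scheme}
\mathcal F_n=\sum_{|m|,|m'|\le N}t^M_{m'm}\,e^{im'\phi-im\phi_q}\\
+\mathcal T_n(\phi,\phi_q)+\mathcal T_n(\phi_q+\pi,\phi+\pi),
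\end{multline}
where, with $\epsilon_0=1/2$ and $\epsilon_k=1$ for $k>0$,
\begin{equation}\label{tail}
\mathcal T_n=\sum_{\pm}\sum_{j=1}^n\sum_{k=0}^{Lj}\epsilon_k
e^{\mp ik\phi}\sum_{m>N}\tau^{(j,\pm)}_{-k}(m)\,e^{\pm im\theta}.
\end{equation}
The first term $\mathcal T_n$ in Eq.~(\ref{scheme}) covers the coefficients
with $|m|>N$ and $|m'|\le|m|$. The second covers their reciprocal partners,
and the two share the diagonal equally.

The infinite sum in Eq.~(\ref{tail}) can be done exactly. By induction,
$c_k^{(j)}$ vanishes for $|k|>Lj$ and is a combination of derivatives of
$F$, of order at most $j$, at the integers of $[-Lj,Lj]$. Its coefficients
are rational in $\nu$. Each step brings at most $L+1$ linear denominators
and one derivative. Hence $\tau_k^{(j)}$ is a rational function, with poles
of order at most $(L+2)j$ at the integers and half-integers $r$ of
$[-Lj,Lj]$. It is $O(\nu^{-2j})$ at infinity, by Eq.~(\ref{cbound}) below.
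Partial fractions therefore reduce Eq.~(\ref{tail}) to finitely many Lerch
sums
\begin{equation}
\sum_{m>N}\frac{e^{im\theta}}{(m-r)^p}.
\end{equation}
Up to elementary terms and factors, these are polylogarithms of
$e^{i\theta}$ and $\pm e^{i\theta/2}$. The divergences of the terms with
$p=1$ cancel at $\theta=0$. The number of terms, and the number of
arithmetic operations needed for their coefficients, is polynomial in $n$.

\section{Results and Discussion}

\subsection{Scattering by a general inverse-power tail}

Let $I=[q_1,q_2]$ be a range of momenta with $q_1>0$. We also allow $q_1=0$
if there is no zero-energy state, in the sense made precise in Appendix A.
Throughout, $C$ denotes constants that depend only on $V$, $a$ and $I$.

\begin{theorem}\label{main}
Let $V$ satisfy {\rm(A)} and {\rm(B)}. For all sufficiently large even $n$,
with $M=L(n+1)+Ln/2$, the radial system is uniquely solvable and
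\begin{equation}\label{err}
\max_{\phi,\phi_q}|\mathcal F-\mathcal F_n|\le\frac{C^n}{(n!)^2}
\end{equation}
for every positive $q\in I$. This holds for the angular grid and for the
partial-wave basis. Under {\rm(A)} alone, Eq.~{\rm(\ref{err})} holds for
all $n\ge2$ if the exact $t_{m'm}$ are used in the first sum of
Eq.~{\rm(\ref{scheme})}.
\end{theorem}

The potential need not be weak. The Born expansion is used only for angular
momenta that keep the particles far apart, and it is stopped before it
reaches the low channels. The same bound, with another $C$, follows for
$q|f|^2$ and for $q\sigma$, where
$\sigma=(2\pi)^{-1}\iint|f|^2d\phi\,d\phi_q$ is the averaged total cross
section.

The estimates behind Theorem \ref{main} also determine the singularity
that defeats a finite Fourier sum.

\begin{theorem}\label{forward}
Let $V$ satisfy {\rm(A)} and fix $q>0$. For $0<|\theta|<2\pi$,
\begin{equation}\label{sing}
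\mathcal F=\mathcal A(\theta,\phi_q)+|\theta|\,\mathcal B(\theta,\phi_q)
+\mathcal C(\theta,\phi_q)\ln|\theta|.
\end{equation}
The function $\mathcal A$ is holomorphic for $|{\rm Re}\,\theta|<2\pi$ and
all complex $\phi_q$. The functions $\mathcal B$ and $\mathcal C$ are
entire in both variables, and $\mathcal C(0,\phi_q)=0$. They depend on $q$
and $v_{s,k}$, but not on the wall or the core.
\end{theorem}

For much more general potentials the forward singularity is known to have
an asymptotic expansion in powers of $\theta$ and $\ln|\theta|$; see
\cite{Lohr} and references therein. For central superpositions of Yukawa
potentials, analyticity in the momentum transfer is classical \cite{BGKT}.
Theorem \ref{forward} shows that for the anisotropic class (A) the
expansion converges and has no higher powers of the logarithm.

\subsection{Arbitrarily oriented dipoles in the plane}

Let the dipoles make angles $\alpha$ and $\gamma$ with the normal to the
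plane, let $\beta$ be the angle between their projections, and put
$D=\mu d_1d_2/\hbar^2$. After a rotation of the axes by $\beta/2$, the
potential of \cite{KKM} becomes
\begin{gather}
V=\rho^{-3}(v_0+2v_2\cos2\phi),\\
v_0=D(2\cos\alpha\cos\gamma-\sin\alpha\sin\gamma\cos\beta),\nonumber\\
v_2=-\tfrac32D\sin\alpha\sin\gamma.\nonumber
\end{gather}
Here $L=2$ and $M=3n+2$, so Theorem \ref{main} reads
\begin{equation}\label{diperr}
\max|\mathcal F-\mathcal F_n|\le\exp\big[-\tfrac23M\ln M+O(M)\big].
\end{equation}

The first step of the recursion gives the familiar Born terms
\cite{Ticknor},
\begin{equation}\label{first}
\tau_0^{(1)}=-\frac{2qv_0}{4\nu^2-1},\qquad
\tau_{\pm2}^{(1)}=\frac{2qv_2}{3[4(\nu\pm1)^2-1]}.
\end{equation}
For the second step we use
\[
XY_0e^{-i\pi z/2}=\frac{4i\cos(\pi z/2)}{(z^2-1)[(2\nu+z)^2-1]}.
\]
We apply $XY_k$ at $z=0$ and sum over $k=0,\pm2$ with weights
$q^2v_{|k|}^2/2i$. The result is
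\begin{multline}\label{second}
\tau_0^{(2)}=\frac{\pi q^2}{8\nu(\nu^2-1)}
\left[\frac{3v_0^2+v_2^2/3}{4\nu^2-1}-\frac{5v_2^2}{4\nu^2-9}\right]\\
+i\sum_k\big(\tau_k^{(1)}\big)^2.
\end{multline}
Its imaginary part is the one required by unitarity. These two orders
suffice to limit the accuracy of the earlier schemes.

\begin{proposition}\label{lower}
Fix $q>0$ and $(v_0,v_2)\ne(0,0)$. Let $\hat{\mathcal F}$ be a continuous
approximation to $\mathcal F$, with coefficients $\hat t_{m'm}$ and error
$\delta=\max|\mathcal F-\hat{\mathcal F}|$. There is $c>0$ such that, for
large $M$:

{\rm(a)} if $\hat t_{m'm}=0$ for $|m'|>M$, then $\delta\ge c/M$;

{\rm(b)} if $\hat t_{mm}$ is real for $m>M$, then $\delta\ge c/M^3$;

{\rm(c)} if ${\rm Re}\,\hat t_{mm}=\tau_0^{(1)}(m)+O(m^{-6})$ for $m>M$,
and $9v_0^2\ne14v_2^2$, then $\delta\ge c/M^4$.
\end{proposition}

{\it Proof.} Let $w_m=\max(0,1-|m-2M|/M)$. These weights vanish outside
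$M<m<3M$ and add up to $M$. The sum $\sum_mw_me^{-im\theta}$ is a modulated
Fej\'er kernel, whose modulus has mean value one. Therefore
\[
\Big|\sum_mw_m\,(t-\hat t\,)_{m,m-k}\Big|\le\delta
\]
for every $k$. By Lemma \ref{born} of Appendix B with $n=3$, and by
Eq.~(\ref{cbound}), the first two Born terms give $t$ up to $O(m^{-6})$.
Equations (\ref{first}) and (\ref{second}) then yield
\begin{gather*}
m^2t_{mm}\to-qv_0/2,\qquad m^2t_{m,m-2}\to qv_2/6,\\
m^4\,{\rm Im}\,t_{mm}\to q^2(9v_0^2+2v_2^2)/36,\\
m^5\,{\rm Re}\,[t_{mm}-\tau_0^{(1)}(m)]\to\pi q^2(9v_0^2-14v_2^2)/96.
\end{gather*}
The three lines give (a), (b) and (c), respectively. $\square$

Case (a) includes the schemes of \cite{Ticknor,KKM,KK} and any other
angular truncation, however accurately its coefficients are computed. Case
(b) is the first Born closure. Case (c) includes the unitarized closure
$\hat t=K(1-iK)^{-1}$, where $K$ is Hermitian and is given by
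Eq.~(\ref{first}) at large $m$. Indeed,
$\hat t=K+iK^2-K^3(1-iK)^{-1}$, the diagonal of $K^2$ is real, and the
diagonal of the last term is $O(m^{-6})$.

The total cross section is less sensitive than the amplitude. In the
optical theorem $\sigma=(4/q)\sum_m{\rm Im}\,t_{mm}$, the waves with
$|m|>M$ contribute
\begin{equation}
\frac{2q}{3M^3}\Big(v_0^2+\frac29v_2^2\Big)+O(M^{-4}).
\end{equation}
This is consistent with the good convergence reported for total cross
sections in \cite{KKM}.

\subsection{Gains and limits of the completed scheme}

The convergence argument of \cite{KKM} rests on an interpolation estimate
of the form ${\rm const}\,\ln M/M^k$ for the wave function. Its constant
grows with $\rho$, since the $k$th angular derivative of a plane wave is of
order $(q\rho)^k$. Proposition \ref{lower} shows that no such estimate with
$k>1$ holds for the dipolar amplitude. To reach an accuracy $\varepsilon$,
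the three cases of that proposition need at least of order
$\varepsilon^{-1}$, $\varepsilon^{-1/3}$ and $\varepsilon^{-1/4}$ channels.
The completed scheme needs
\begin{equation}
M=O\!\left(\frac{\ln(1/\varepsilon)}{\ln\ln(1/\varepsilon)}\right).
\end{equation}
It also keeps the diagonal potential matrix that makes the grid convenient.

The order $M\ln M$ in Eq.~(\ref{diperr}) cannot be improved for all
orientations by any completion that is independent of the wall. For
$\alpha=0$ and $\gamma=\pi/2$ the potential vanishes, and
$t_{mm}=iJ_m(qa)/H_m^{(1)}(qa)$. For two different radii these numbers
differ by $\exp[-2m\ln m+O(m)]$. Thus the constant $2/3$ could be raised at
most to $2$.

Theorem \ref{main} concerns the angular discretization. Errors in solving
the radial equations, including those due to a finite matching radius, add
at most the sum of their moduli over the $(2N+1)^2$ retained coefficients.
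They must be controlled separately, for example by the methods of
\cite{Du,Zenginoglu}. We have not optimized $C$, which may be large near a
narrow resonance, and we report no numerical tests.

\section{Conclusion}

We have completed the angular-grid scheme by a closed-form sum over high
partial waves and proved that the resulting amplitude converges factorially
at all angles. For dipoles of any orientation this replaces errors of at
least $1/M$, or $M^{-3}$ with the Born closure, by
$\exp[-\frac23M\ln M+O(M)]$. The same analysis gives a convergent
description of the forward singularity.

The recursion does not require the Bessel orders to be integers. It is
therefore natural to try it for dipoles in three dimensions and in quasi-2D
traps, where the angular summation and the closed transverse channels would
need separate treatment.

\appendix

\section{Green function and stability}

We use the dual norms
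\[
\|u\|^2=\int_{\rho>a}\!\rho^{-3}|u|^2d^2\rho,\quad
\|u\|_*^2=\int_{\rho>a}\!\rho^{3}|u|^2d^2\rho,
\]
and call the corresponding spaces $\mathcal H$ and $\mathcal H_*$. Bounded
functions belong to $\mathcal H$, and $V:\mathcal H\to\mathcal H_*$ is
bounded. Let $G$ be the outgoing Green operator of $-\Delta-q^2$ with the
hard wall. Put $h(\rho)=H^{(1)}_{|m|}(q\rho)$ and
\[
\varphi_m(\rho)=J_{|m|}(q\rho)-J_{|m|}(qa)\,h(\rho)/h(a).
\]
In channel $m$ the kernel of $G$, with respect to $\rho'd\rho'$, is
\begin{equation}\label{kernel}
G_m=\frac{i\pi}2\varphi_m(\rho_<)h(\rho_>)
=h(\rho)h(\rho')\int_a^{\rho_<}\!\frac{d\xi}{\xi\,h(\xi)^2}.
\end{equation}
Since $|h|$ decreases (\cite{Watson}, Sec.~13.74), we have
$|\varphi_m|\le2$ and $|G_m|\le\ln(\rho_</a)$. The kernel has a pointwise
limit as $q\to0$. By dominated convergence, each
$G_m:\mathcal H_*\to\mathcal H$ is Hilbert--Schmidt and norm continuous for
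$q\ge0$.

\begin{lemma}\label{green}
For $|m|\ge3$, $\ \|G_m\|\le(20q+4/a)/(m^2-\frac14)$.
\end{lemma}

{\it Proof.} We use multipliers of the Morawetz type \cite{Multipliers}.
By density and continuity we may take $q>0$ and a compactly supported
source. Put $\kappa=m^2-\frac14$. The radial function multiplied by
$\sqrt\rho$ satisfies
\[
-y''+(\kappa/\rho^2-q^2)y=p,\quad y(a)=0,\quad y\sim\eta e^{iq\rho}.
\]
Let $Q^2=\int\rho^{-3}|y|^2d\rho$ and $P^2=\int\rho^3|p|^2d\rho$. We must
bound $Q/P$. Multiplying the equation by $\bar y$ and taking the imaginary
part gives $q|\eta|^2\le PQ$. Now set $\rho_0=\sqrt\kappa/q$ and
\[
g=\frac{\rho}{\rho+\rho_0},\qquad w=\frac{\rho_0}{2\rho(\rho+\rho_0)}.
\]
Multiplying by $2g\bar y'+w\bar y$ and integrating the real part gives
\begin{multline}\label{mult}
\int\big[(g'+w)|y'|^2+W|y|^2\big]d\rho+g(a)|y'(a)|^2\\
=2q^2|\eta|^2+{\rm Re}\int p\,(2g\bar y'+w\bar y)\,d\rho,
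\end{multline}
where
\[
W=\Big[g'q^2+w\Big(\frac\kappa{\rho^2}-q^2\Big)\Big]
+\frac{\kappa g(1+g)}{\rho^3}-\frac{w''}2 .
\]
The bracket is nonnegative, because $\kappa/\rho^2\ge q^2$ for
$\rho\le\rho_0$ and $g'\ge w$ for $\rho\ge\rho_0$. For $\rho\le\rho_0/2$ it
is at least $\kappa/4\rho^3$, since $w\ge1/3\rho$ there. For
$\rho\ge\rho_0/2$ we have $g(1+g)\ge4/9$. Finally, $w''\le\rho^{-3}$ and
$\kappa>4$. Hence $W\ge\kappa/8\rho^3$ everywhere.

On the right of Eq.~(\ref{mult}) we use $w\le1/2a$ and
\[
2g|py'|\le w|y'|^2+\frac{g^2}{w}|p|^2,\qquad
\frac{g^2}{w}\le\frac{2q^2\rho^3}{\kappa}.
\]
This gives $\kappa Q^2/8\le(2q+1/2a)PQ+2q^2P^2/\kappa$, and so
$\kappa Q\le(20q+4/a)P$. $\square$

It follows that $G$ is compact and norm continuous for $q\ge0$. For $q>0$
the operator $1+GV$ is invertible on $\mathcal H$, by the following
standard argument. A null vector is a purely outgoing solution, and flux
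conservation makes its far field vanish. An outgoing solution with source
in $\mathcal H_*$ and no far field is square integrable \cite{Agmon}. For
$V=o(1/\rho)$, a square-integrable solution of positive energy vanishes
near infinity \cite{Kato}, and then everywhere by unique continuation.

Absence of a zero-energy state means that $1+GV$ is also invertible at
$q=0$. This is the case, for example, if $V\ge0$, because $G$ is then a
positive operator. In either case continuity gives
\begin{equation}\label{stab}
\|(1+GV)^{-1}\|\le C,\qquad q\in I.
\end{equation}
With $\Phi_m=\varphi_me^{im\phi}$ we have $\Psi_m=(1+GV)^{-1}\Phi_m$, so
$\|\Psi_m\|\le C$. By Eq.~(\ref{kernel}), for any $u\in\mathcal H_*$ the
coefficient of $H^{(1)}_{|m'|}e^{im'\phi}$ in $Gu$ at infinity is
\begin{equation}\label{far}
\frac i4\int\Phi_{-m'}\,u\,d^2\rho=O(\|u\|_*),
\end{equation}
uniformly in $m'$ and $q$.

\section{Born terms at high angular momentum}

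Let $\Omega_j$ be the rectangle $|{\rm Re}\,z|\le Lj+1$,
$|{\rm Im}\,z|\le1$, and let $\ell_j$ be its distance from $-\nu$. Assume
$\ell_j\ge1$. Let $\|c_k^{(j)}\|$ be the supremum of $|c_k^{(j)}[F]|$ over
analytic $F$ with $|F|\le1$ on $\Omega_j$.

Take such an $F$ and $|k|\le Lj$. On the boundary of $\Omega_j$ we have
$|z-k|\ge1$, and by convexity $|2\nu+z+k|\ge2\ell_j$. The maximum principle
gives, on all of $\Omega_j$,
\[
|Y_kF|\le\frac{1+e^{\pi/2}}{2\ell_j}<\frac3{\ell_j}.
\]
Since $1\le s-2\le L$, it follows that $|X^{s-2}Y_kF|\le3/\ell_j^2$ on
$\Omega_{j-1}$. With $b=3\sum_{s,k}|v_{s,k}|q^{s-2}$, induction in
Eq.~(\ref{rec}) yields
\begin{equation}\label{cbound}
\sum_k|\tau_k^{(j)}|\le3\sum_k\|c_k^{(j)}\|
\le3\,b^j\prod_{i=1}^j\ell_i^{-2}.
\end{equation}
This holds for complex $\nu$. For $\nu=m>Lj+1$ we have $\ell_i=m-Li-1$.

\begin{lemma}\label{born}
Assume {\rm(A)}. For $n\ge1$, $m>L(n+1)$, all $m'$ and positive $q\in I$,
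\[
\Big|t_{m'm}-\sum_{j=1}^n\tau^{(j)}_{m'-m}(m)\Big|
\le C^n\prod_{i=1}^n(m-Li-1)^{-2}.
\]
\end{lemma}

{\it Proof.} We construct an approximate solution and estimate its
residual. Put $x=q\rho$, $\nu=m$ and, for $0\le j\le n$,
\[
u^{(j)}=\sum_kc_k^{(j)}[J_{m+z}(x)]\,e^{i(m+k)\phi}.
\]
All the channels $m+k$ that occur are positive. In channel $m+k$, the
operator $\rho^2(\Delta+q^2)$ multiplies $J_{m+z}$ by $(z-k)(2m+z+k)$, and
$Y_k$ removes this factor. The Bessel recurrence reads
$XJ_{m+z}=J_{m+z}/x$. Equation (\ref{rec}) therefore gives
\begin{equation}\label{iter}
(\Delta+q^2)u^{(j)}=V_\infty u^{(j-1)},\qquad j\ge1.
\end{equation}
With $\omega=x-\pi m/2-\pi/4$, and uniformly for $z\in\Omega_j$ as
$x\to\infty$,
\[
J_{m+z}=\frac{e^{i\omega}e^{-i\pi z/2}+e^{-i\omega}e^{i\pi z/2}}
{\sqrt{2\pi x}}+O(x^{-3/2}).
\]
Since $Y_ke^{i\pi z/2}=0$, the function $u^{(j)}$ has no incoming part for
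$j\ge1$. Its outgoing part is Eq.~(\ref{tdef}) with $t_{m+k,m}$ replaced by
$\tau_k^{(j)}(m)$.

Let $\chi(\rho)$ be smooth, equal to $0$ for $\rho\le R$ and to $1$ for
$\rho\ge2R$. Set $u=\sum_{j=0}^nu^{(j)}$ and $Z=\chi u$. By
Eq.~(\ref{iter}),
\[
\mathcal R\equiv(-\Delta+V-q^2)Z=\chi V_\infty u^{(n)}-[\Delta,\chi]u.
\]
For $\lambda=\zeta+i\zeta'$ with $\zeta\ge1$ and $|\zeta'|\le1$ we use
\begin{equation}\label{bessel}
|J_\lambda(x)|\le C,\qquad
|J_\lambda(x)|\le C\frac{(x/2)^\zeta}{\Gamma(\zeta+1)}.
\end{equation}
The first bound follows from Schl\"afli's integral. The second follows from
Poisson's integral and
$|\Gamma(\lambda+\frac12)|\ge\Gamma(\zeta+\frac12)/\sqrt{\cosh\pi\zeta'}$
(\cite{DLMF}, Eqs.~10.9.6, 10.9.4 and 5.6.7). The first bound and
Eq.~(\ref{cbound}) give
\[
\|\chi V_\infty u^{(n)}\|_*\le Cb^n\prod_{i=1}^n\ell_i^{-2}.
\]

The commutator is supported in $R\le\rho\le2R$. For $z\in\Omega_j$ the
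order $m+z$ has real part at least $\ell_j\ge2$. We combine the second
bound with $2J_\lambda'=J_{\lambda-1}-J_{\lambda+1}$ and
$\Gamma(\ell+y+1)\ge\ell!\,\Gamma(y+1)$ for $y\ge0$. On this annulus they
give
\[
|J_{m+z}|+|xJ'_{m+z}|\le C\frac{A^{\ell_j}}{\ell_j!},\quad
A=2\max(1,q_2R).
\]
Now $\ell_j=\ell_n+L(n-j)$ and $L\ge2$, so
\[
\ell_j!\ge\ell_n!\prod_{i=j+1}^n\ell_i^2,\qquad
\frac{A^{\ell_j}}{\ell_j!}\le e^AA^{Ln}\prod_{i=j+1}^n\ell_i^{-2}.
\]
This supplies the factors with $i>j$, and Eq.~(\ref{cbound}) supplies those
with $i\le j$. Summing over $j$, we obtain
$\|\mathcal R\|_*\le C^n\prod_{i=1}^n\ell_i^{-2}$.

The difference $Z-\Phi_m$ vanishes on the wall and is outgoing in each
channel. Hence $Z=\Phi_m+G(\mathcal R-VZ)$, that is,
\[
Z-\Psi_m=G[\mathcal R-V(Z-\Psi_m)].
\]
Equation (\ref{stab}) gives $\|Z-\Psi_m\|\le C\|\mathcal R\|_*$. By
Eq.~(\ref{far}), the outgoing coefficients of $Z$ and $\Psi_m$ then differ
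by at most $C\|\mathcal R\|_*$. $\square$

\section{Convergence of the completed scheme}

We prove Theorem \ref{main} by summing the errors of all the coefficients
in Eq.~(\ref{famp}).

{\it Outer coefficients.} There are $8(N+1+y)$ pairs with
$\max(|m|,|m'|)=N+1+y$, where $y=0,1,\dots$. By reflection and reciprocity,
Lemma \ref{born} bounds the error of each by
\[
C^n\prod_{l=1}^n(Ll+y)^{-2}\le\frac{4\,C^n}{(n!)^2(y+2)^4}.
\]
The sum over all these pairs is at most $C^n/(n!)^2$, with a new $C$. In
particular, the series (\ref{famp}) converges absolutely. This proves the
last statement of the theorem.

{\it Inner coefficients.} Assume (B), and extend $V^M$ by zero to $|m|>M$.
Let $\Pi_l$ project on the channels $|m|>l$. In both schemes $V^M$ has
three properties.

First, its norm from $\mathcal H$ to $\mathcal H_*$ is at most
$\sup\rho^3|V|$, because it is a compression of $V$ or is unitarily
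equivalent to multiplication by the nodal values.

Second, it changes $|m|$ by at most $L$, as $V$ does. For an aliased entry
$m'=m+k-(2M+1)$, with $M-k<m\le M$ and $0<k\le L$, we have
$\big||m'|-|m|\big|\le k-1$. The opposite edge is the same.

Third, it agrees with $V$ whenever one index has modulus at most $M-L$, so
\begin{equation}\label{edge}
V-V^M=\Pi_{M-L}(V-V^M)\Pi_{M-L}.
\end{equation}

Lemma \ref{green} and Eq.~(\ref{edge}) give $\|G(V-V^M)\|\le C/M^2$. For
large $M$, therefore, $1+GV^M$ is invertible and obeys Eq.~(\ref{stab}).
The discrete solutions $\Psi^M_m=(1+GV^M)^{-1}\Phi_m$ are thus unique and
uniformly bounded in $\mathcal H$.

For $|m|\le N\le l$ we have $\Pi_l\Phi_m=0$, and hence
\[
\|\Pi_l\Psi_m\|=\|\Pi_lGV\Pi_{l-L}\Psi_m\|
\le\frac C{N^2}\|\Pi_{l-L}\Psi_m\|.
\]
The same holds for $\Psi_m^M$. Applying this $n/2$ times, for
$l=M-L,M-2L,\dots,N$, gives
\begin{equation}\label{decay}
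\|\Pi_{M-L}\Psi_m\|+\|\Pi_{M-L}\Psi^M_m\|\le(C/N^2)^{n/2}.
\end{equation}
Next we use the identity
\begin{multline*}
V(1+GV)^{-1}-V^M(1+GV^M)^{-1}\\
=(1+VG)^{-1}(V-V^M)(1+GV^M)^{-1}.
\end{multline*}
Together with Eq.~(\ref{far}) and the symmetry of $G$ and $V$, it yields
\[
|t_{m'm}-t^M_{m'm}|
=\frac14\Big|\int\Psi_{-m'}(V-V^M)\Psi^M_m\,d^2\rho\Big|.
\]
By Eqs.~(\ref{edge}) and (\ref{decay}), this is at most $(C/N^2)^n$ for
$|m|,|m'|\le N$. Since $N^n\ge n!$, the $(2N+1)^2$ inner errors add up to
at most $C^n/(n!)^2$. Theorem \ref{main} is proved.

\section{Form of the forward singularity}

Apply Lemma \ref{born} with the variable order $n=\lfloor m/5L\rfloor$, for
$m\ge5L$. The error is at most $(C/m^2)^n$, which decreases faster than any
exponential in $m$. These errors, their reflected and reciprocal partners,
and the finitely many remaining coefficients therefore contribute an entire
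function of $(\phi,\phi_q)$ to Eq.~(\ref{famp}). What is left is
\begin{equation}\label{allorders}
\sum_\pm\sum_{j\ge1}\sum_{k=0}^{Lj}\epsilon_ke^{\mp ik\phi}
S^\pm_{jk}(\pm\theta)
\end{equation}
and its reciprocal copy, where
\[
S^\pm_{jk}(\theta)=\sum_{m\ge5Lj}\tau^{(j,\pm)}_{-k}(m)\,e^{im\theta}.
\]

Fix $j$, $k$ and the sign, and omit these labels. For $|\nu|\ge4Lj$ and
$i\le j$ we have $\ell_i\ge|\nu|-Lj-2\ge|\nu|/2$. Equation (\ref{cbound})
then gives $|\tau(\nu)|\le3(4b/|\nu|^2)^j$, which also justifies the order
of summation in Eq.~(\ref{allorders}). For ${\rm Im}\,\theta>0$, Cauchy's
formula on the circle $|\nu|=4Lj$ gives
\[
S(\theta)=\oint\frac{d\nu}{2\pi i}\,\tau(\nu)E_\nu(\theta),\qquad
E_\nu=\sum_{m\ge5Lj}\frac{e^{im\theta}}{m-\nu}.
\]
Summing a geometric series, we find
\[
\frac d{d\theta}\big[e^{-i\nu\theta}E_\nu+\ln(-i\theta)\big]
=\frac{ie^{i(5Lj-\nu)\theta}}{1-e^{i\theta}}+\frac1\theta .
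\]
The pole at $\theta=0$ cancels, so the right side is holomorphic in the
strip $|{\rm Re}\,\theta|<2\pi$. On each compact subset of the strip it is
bounded by $e^{C'j}$, where $C'$ depends on the subset. The bracket on the
left obeys such a bound at $\theta=i$. Integrating from that point gives
\begin{gather*}
S(\theta)=\Xi(\theta)-\Lambda(\theta)\ln(-i\theta),\\
\Lambda(\theta)=\oint\frac{d\nu}{2\pi i}\,\tau(\nu)e^{i\nu\theta}.
\end{gather*}
Here $\Xi$ is holomorphic in the strip and $\Lambda$ is entire. Both are
bounded by $(C''/j^2)^j$ on compact subsets of their domains. Moreover
$\Lambda(0)=0$, since $\tau=O(\nu^{-2})$. By continuity the formula remains
valid for real $0<|\theta|<2\pi$.

The factors $e^{\mp ik\phi}$ grow at most exponentially in $j$ on compact
sets of complex $\phi$. Hence the sums over $j$ and $k$ of the terms with
$\Xi$, and of those with $\Lambda$, converge locally uniformly. The same is
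true of the reciprocal copy, in which $\theta$ changes sign. For real
$\theta$,
\[
\ln(\mp i\theta)=\ln|\theta|\mp\frac{i\pi}2\frac{|\theta|}{\theta},
\]
and $\Lambda(\theta)/\theta$ is entire. Collecting the terms gives
Eq.~(\ref{sing}) with $\mathcal C(0,\phi_q)=0$. The functions $\mathcal B$
and $\mathcal C$ are built from the $\Lambda$ alone, and so depend only on
$q$ and $v_{s,k}$. Theorem \ref{forward} is proved.

\begin{thebibliography}{99}
\bibitem{Baranov} M.~A.~Baranov, Phys. Rep. {\bf 464}, 71 (2008).
\bibitem{Miranda} M.~H.~G.~de~Miranda {\it et al.}, Nat. Phys. {\bf 7},
502 (2011).
\bibitem{Ticknor} C.~Ticknor, Phys. Rev. A {\bf 80}, 052702 (2009);
{\bf 84}, 032702 (2011).
\bibitem{KKM} E.~A.~Koval, O.~A.~Koval and V.~S.~Melezhik,
{\it Anisotropic quantum scattering in two dimensions}, arXiv:1403.4432.
\bibitem{Melezhik} V.~S.~Melezhik, J. Comput. Phys. {\bf 92}, 67 (1991).
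\bibitem{KK} E.~A.~Koval and O.~A.~Koval, arXiv:2010.02336.
\bibitem{Cavagnero} M.~J.~Cavagnero, Phys. Rev. A {\bf 50}, 2841 (1994).
\bibitem{Gao} B.~Gao, Phys. Rev. A {\bf 59}, 2778 (1999).
\bibitem{Jie} J.~Jie and R.~Qi, arXiv:1512.00154.
\bibitem{Du} R.~Du, R.~Qi and P.~Zhang, arXiv:2207.09377.
\bibitem{Zenginoglu} A.~Zengino\u{g}lu, arXiv:2601.04167.
\bibitem{Lohr} N.~Lohr, I.~Oltman, E.~Sussman and Y.~J.~Zou,
arXiv:2608.27815.
\bibitem{BohnJin} J.~L.~Bohn and D.~S.~Jin, arXiv:1312.2893.
\bibitem{Closure} O.~H.~Crawford and A.~Dalgarno, J. Phys. B {\bf 4}, 494
(1971); D.~W.~Norcross and N.~T.~Padial, Phys. Rev. A {\bf 25}, 226 (1982).
\bibitem{Whelan} For recent closed-form sums of first-order tails, see
C.~T.~Whelan, arXiv:2611.31710.
\bibitem{Seaton} M.~J.~Seaton, Proc. Phys. Soc. {\bf 77}, 174 (1961).
\bibitem{BGKT} R.~Blankenbecler, M.~L.~Goldberger, N.~N.~Khuri and
S.~B.~Treiman, Ann. Phys. (N.Y.) {\bf 10}, 62 (1960).
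\bibitem{Watson} G.~N.~Watson, {\it A Treatise on the Theory of Bessel
Functions}, 2nd ed. (Cambridge University Press, 1944).
\bibitem{Multipliers} B.~Perthame and L.~Vega, J. Funct. Anal. {\bf 164},
340 (1999); N.~Burq, F.~Planchon, J.~G.~Stalker and
A.~S.~Tahvildar-Zadeh, Indiana Univ. Math. J. {\bf 53}, 1665 (2004).
\bibitem{Agmon} S.~Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. {\bf 2},
151 (1975).
\bibitem{Kato} T.~Kato, Commun. Pure Appl. Math. {\bf 12}, 403 (1959).
\bibitem{DLMF} {\it NIST Handbook of Mathematical Functions}, edited by
F.~W.~J.~Olver {\it et al.} (Cambridge University Press, 2010).
\end{thebibliography}
\end{document}
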